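\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}

\title[Heat kernel estimates with critical boundary drift]{Dirichlet heat kernel estimates for the fractional Laplacian with drift of critical growth at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$, $\alpha\in(1,2)$ and $\sL^b=\Delta^{\alpha/2}+b\cdot\nabla$. We prove sharp two-sided estimates, for all times, for the Dirichlet heat kernel of $\sL^b$ in a bounded $\kappa$-fat open set $D$. The drift may be any vector field in the Kato class. If the complement of $D$ is thick, it may also grow like an arbitrary multiple of $\operatorname{dist}(x,D^c)^{1-\alpha}$, and this rate is optimal. In Lipschitz sets we find a necessary and sufficient condition on the size of $b$ for the heat kernel to be comparable to that of $\Delta^{\alpha/2}$. In $C^{1,\eta}$ sets we compute the two boundary decay exponents, which depend on the normal component of the drift.
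\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $\alpha\in(1,2)$. Let $D\subset\R^d$ be a nonempty bounded open set and put $\delta(x):=\operatorname{dist}(x,D^c)$. The isotropic $\alpha$-stable process $X$ has generator $\Delta^{\alpha/2}$, jump kernel $J(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$ and transition density
\[
p(t,x,y)\asymp t\,(t^{1/\alpha}+|x-y|)^{-d-\alpha}.
\]
We denote by $p_D$ and $G_D$ its heat kernel and Green function in $D$. A function or vector field $f$ on $\R^d$ is in the Kato class $\K_{d,\alpha-1}$ if
\[
M_f(r):=\sup_{x\in\R^d}\int_{B(x,r)}\frac{|f(z)|}{|x-z|^{d+1-\alpha}}\,dz\longrightarrow0\qquad\text{as }r\downarrow0 .
\]

For $b\in\K_{d,\alpha-1}$, the heat kernel of $\sL^b:=\Delta^{\alpha/2}+b\cdot\nabla$ in $\R^d$ was constructed by Bogdan and Jakubowski \cite{BJ}. Chen, Kim and Song \cite[Theorem 1.3]{CKS} proved that, if $D$ is $C^{1,1}$, the Dirichlet heat kernel of $\sL^b$ satisfies
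\begin{equation}\label{e:cks}
p^b_D(t,x,y)\asymp\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^{\alpha/2}\Big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Big)^{\alpha/2}p(t,x,y),\qquad 0<t\le T,
\end{equation}
and is comparable to $e^{-\lambda t}\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}$ for $t\ge T$. The resulting estimate for the Green function $G^b_D$ was also found in \cite{BJ2}. Estimate \eqref{e:cks} was extended to unbounded $C^{1,1}$ sets and measure-valued drifts in \cite{KS}, and to $C^{1,\eta}$ sets with $\eta>\alpha/2$ in \cite{CSXX}. In all these results $b$ is in the Kato class up to the boundary, and it affects the small time estimate only through the constants. Conjecture 1.5 of \cite{CKS} predicts that $p^b_D\asymp p_D$ and $G^b_D\asymp G_D$ in bounded $\kappa$-fat sets as well.

We shall work with a larger, scale invariant class of drifts.

\begin{defn}
A vector field $b$ on $D$ belongs to $\K(D)$ if
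\[
m_b(\eps):=\sup_{x\in D}\,\sup_{w\in\R^d}\int_{B(x,\eps\delta(x))}\frac{|b(z)|}{|w-z|^{d+1-\alpha}}\,dz,\qquad 0<\eps\le\tfrac12,
\]
tends to zero as $\eps\downarrow0$.
\end{defn}

By a covering argument, $m_b(1/2)$ is then finite. The class $\K(D)$ contains every $b$ such that
\[
|b|\le\Lambda\,\delta^{1-\alpha}+f\qquad\text{with }\Lambda<\infty\text{ and } f\in\K_{d,\alpha-1}.
\]
For such drifts $p^b_D$ is defined by exhausting $D$ from the inside; see Section \ref{s:2}.

The set $D$ is \emph{$\kappa$-fat} if there is $R_1>0$ such that, for all $x\in D$ and $r\le R_1$, some point $A_r(x)$ satisfies $B(A_r(x),\kappa r)\subset D\cap B(x,r)$. We put $A_r:=A_{R_1}$ for $r>R_1$. After decreasing $\kappa$, the inclusion holds on any given bounded range of $r$. We say that $D$ has \emph{thick complement} if $|B(\xi,r)\setminus D|\ge cr^d$ for all $\xi\in\partial D$ and $r>0$. Bounded Lipschitz open sets have both properties. We assume one of the following:
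\begin{itemize}
\item[(A)] $D$ is $\kappa$-fat and $b\in\K_{d,\alpha-1}$;
\item[(B)] $D$ is $\kappa$-fat with thick complement and $b\in\K(D)$.
\end{itemize}
Define
\[
\phi(x)=\phi^b(x):=\int_DG^b_D(x,z)\,dz,\qquad \psi(y)=\psi^b(y):=\int_DG^b_D(z,y)\,dz .
\]

\begin{theorem}\label{T1}
Assume {\rm(A)} or {\rm(B)}, and let $T>0$. The following hold for $x,y\in D$.
\begin{itemize}
\item[(i)] For $0<t\le T$ and $r=t^{1/\alpha}$,
\[
p^b_D(t,x,y)\asymp\frac{\phi(x)}{\phi(A_r(x))}\,\frac{\psi(y)}{\psi(A_r(y))}\,p(t,x,y).
\]
The two quotients are comparable to $\int_Dp^b_D(t,x,z)\,dz$ and $\int_Dp^b_D(t,z,y)\,dz$, respectively.
\item[(ii)] There is $\lambda=\lambda(b,D)>0$ such that $p^b_D(t,x,y)\asymp e^{-\lambda t}\phi(x)\psi(y)$ for $t\ge T$.
\item[(iii)] For $r=|x-y|>0$,
\[
G^b_D(x,y)\asymp\frac{\phi(x)}{\phi(A_r(x))}\,\frac{\psi(y)}{\psi(A_r(y))}\,|x-y|^{\alpha-d}.
\]
\end{itemize}
The comparison constants depend on $b$ only through a majorant of $M_b$ in case {\rm(A)}, and of $m_b$ in case {\rm(B)}.
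\end{theorem}

The growth $\delta^{1-\alpha}$ is optimal. If it is multiplied by any factor tending to infinity at the boundary, no estimate of product form need hold (Proposition \ref{P:opt}).

Our second result says when the drift can be ignored. Put $S_D(t,z):=\int_Dp_D(t,z,w)\,dw$ and
\[
N(b):=\sup_{x\in D}\int_D\frac{S_D(|x-z|^\alpha,z)^2}{|x-z|^{d-\alpha}}\,\frac{|b(z)|}{\delta(z)}\,dz .
\]

\begin{theorem}\label{T2}
Assume {\rm(B)}, and consider the following statements.
\begin{itemize}
\item[(a)] $N(b)<\infty$.
\item[(b)] $p^{\tilde b}_D\asymp p_D$ on $(0,T]\times D\times D$ for every $T>0$ and every $\tilde b$ with $|\tilde b|\le|b|$.
\item[(c)] $G^{\tilde b}_D\asymp G_D$ on $D\times D$ for every $\tilde b$ with $|\tilde b|\le|b|$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)} and {\rm(c)}, with constants depending on $b$ only through bounds for $m_b$ and $N(b)$. If $D$ is Lipschitz, the three statements are equivalent, even if the constants in {\rm(b)} and {\rm(c)} are allowed to depend on $\tilde b$.
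\end{theorem}

No smallness is required in (a), either of $N(b)$ or of the contribution to $N(b)$ from a neighbourhood of the boundary.

\begin{cor}\label{C1}
Suppose that $D$ is $\kappa$-fat with thick complement and that
\begin{equation}\label{e:half}
S_D(r^\alpha,z)\le c\,(\delta(z)/r)^{1/2}\qquad\text{for }z\in D,\ \delta(z)\le r\le\diam D.
\end{equation}
Then the conclusions of \cite[Conjecture 1.5]{CKS} hold in $D$. This applies to every bounded $C^1$ open set and every bounded convex open set.
\end{cor}

Our third result treats drifts which do change the boundary decay. Let
\[
\sC(s):=\frac1\pi\,\Gamma(1+s)\,\Gamma(\alpha-s)\sin\pi\Big(s-\frac\alpha2\Big),\qquad -1<s<\alpha .
\]
For $k\in\R$, let $\gamma(k)\in(0,\alpha)$ and $\hat\gamma(k)\in(\alpha-1,\alpha)$ be the unique solutions of
\begin{equation}\label{e:exp}
\sC(\gamma)+k\gamma=0,\qquad\sC(\hat\gamma)=k(\hat\gamma+1-\alpha).
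\end{equation}
As $k$ runs through $\R$, $\gamma$ decreases from $\alpha$ to $0$ and $\hat\gamma$ increases from $\alpha-1$ to $\alpha$. Both equal $\alpha/2$ at $k=0$.

\begin{theorem}\label{T3}
Let $D$ be a bounded $C^{1,\eta}$ open set, for some $\eta\in(0,1]$, with inward unit normal $n$. Suppose that
\[
b=\delta^{1-\alpha}\beta+b_1,
\]
where $\beta$ is a H\"older continuous vector field on $\overline D$ and $b_1\in\K_{d,\alpha-1}$. For $x\in D$ choose a nearest point $\bar x\in\partial D$, and let $\gamma_x$ and $\hat\gamma_x$ be the values of $\gamma$ and $\hat\gamma$ at $k=\beta(\bar x)\cdot n(\bar x)$. Let $T>0$ and $x,y\in D$.
\begin{itemize}
\item[(i)] For $0<t\le T$,
\[
p^b_D(t,x,y)\asymp\Big(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Big)^{\gamma_x}\Big(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Big)^{\hat\gamma_y}\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big).
\]
\item[(ii)] For $t\ge T$, $\;p^b_D(t,x,y)\asymp e^{-\lambda t}\,\delta(x)^{\gamma_x}\delta(y)^{\hat\gamma_y}$, where $\lambda=\lambda(b,D)>0$.
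\item[(iii)] $\displaystyle G^b_D(x,y)\asymp\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\gamma_x}\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{\hat\gamma_y}|x-y|^{\alpha-d}$.
\end{itemize}
The comparison constants depend on $b_1$ only through a majorant of $M_{b_1}$. In particular, \eqref{e:cks} holds if and only if $\beta\cdot n=0$ on $\partial D$.
\end{theorem}

The case $\eta=1$, $\beta=0$ gives the estimates of \cite[Theorem 1.3]{CKS}.

Estimates of product form in $\kappa$-fat sets go back to Bogdan, Grzywny and Ryznar \cite{BGR}, who treated $b=0$. They were extended to non-symmetric processes with critical killing in \cite{CKSV,CS}. Those papers start from an ambient process which has two-sided stable-like heat kernel bounds and a dual process. Neither is given to us under (B). Critical drifts with a point singularity in $\R^d$ are studied in \cite{KSS}, and drifts of size $1/\delta$ for second order operators in \cite{HL}. For $\alpha=1$ and constant drift, boundary exponents depending on the normal component appear in \cite{FR}.

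The proofs have three ingredients.
\begin{itemize}
\item[(1)] We bound the heat kernel by its own space-time integral (Lemma \ref{L:sup}). This takes the place of all estimates for a dual process. Stopping at the first large jump is a form of Meyer's decomposition; compare \cite{BGK}. Lemma \ref{L:surv} is an analogue of an estimate of Cao and Chen \cite{CC} (see also \cite[Section 3]{CS}), with a different proof.
\item[(2)] After normalization, the Green function is comparable to a quasi-metric kernel; for this point of view see Hansen \cite{H}. We apply a theorem of Frazier, Nazarov and Verbitsky \cite{FNV} finitely many times along a segment of drifts.
\item[(3)] We build barriers for a smooth model operator and for its adjoint from powers of a regularized distance, as was done in \cite{RS} without drift. The inequality $\gamma+\hat\gamma>1$ then allows us to add an arbitrary Kato drift.
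\end{itemize}

Thickness of the complement is used for every drift outside the Kato class, and the necessity of $N(b)<\infty$ is proved only in Lipschitz sets. We do not claim the conjecture of \cite{CKS} for all $\kappa$-fat sets. In that generality we prove Theorem \ref{T1}, in which $\phi^b$ and $\psi^b$ take the place of $\phi^0$.

We write $f\lesssim g$ if $f\le cg$, and $f\asymp g$ if also $g\lesssim f$. Constants $c,c_1,\dots$ may depend on $d$, $\alpha$, $D$, on $T$ where it appears, and on $b$ as described in Theorem \ref{T1}. Kernels act on functions by integration in the second variable. Functions on $D$ are set to zero off $D$ and at the cemetery.

\section{The killed process}\label{s:2}

Let first $b\in\K_{d,\alpha-1}$. By \cite{BJ} and \cite[Sections 2 and 3]{CKS}, there is a Feller process $X^b$ which solves the martingale problem for $(\sL^b,C_c^\infty(\R^d))$ and has a continuous density $p^b\le ce^{ct}p$. Its subprocess in an open set $U$ has a continuous density $p^b_U$. For every stopping time $S$ and every $f\ge0$ vanishing on the diagonal,
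\begin{equation}\label{e:ls}
\E_x\sum_{s\le S}f(s,X^b_{s-},X^b_s)=\E_x\int_0^S\!\!\int_{\R^d}f(s,X^b_s,z)J(X^b_s,z)\,dz\,ds .
\end{equation}
By \cite{CW}, the martingale problem has a unique solution. Hence the law of $X^b$ up to and including its exit from $U$ depends only on $b|_U$. Indeed, if $b=b'$ on $U$, then running $X^b$ until it leaves $U$ and continuing with $X^{b'}$ solves the martingale problem for $\sL^{b'}$.

Now suppose only that $b$ is locally in the Kato class in $D$. Put $D_n:=\{\delta>1/n\}$ and $b_n:=b\one_{D_n}$. The subprocesses of $X^{b_n}$ in $D_n$ are consistent. They define a strong Markov process $Y$ in $D$ with lifetime $\zeta=\lim_n\tau_n$, where $\tau_n$ is the exit time from $D_n$. Its density and Green function are
\[
q=p^b_D:=\lim_{n\to\infty}\uparrow p^{b_n}_{D_n},\qquad G=G^b_D:=\int_0^\infty q(t,\cdot,\cdot)\,dt .
\]
For $b\in\K_{d,\alpha-1}$ this is the kernel of \cite{CKS}, by Hunt's formula and quasi-left continuity.

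Up to and including time $\tau_n$ we identify $Y$ with $X^{b_n}$, regarding the points of $D^c$ as the cemetery. The Chapman--Kolmogorov equation and \eqref{e:ls} pass to $Y$ by monotone convergence. So does the inequality
\begin{equation}\label{e:sm}
q(t,x,y)\ge\E_x\big[q(t-S,Y_S,y);\,S<t\big]
\end{equation}
for stopping times $S$. It is an equality if, before time $S$, the path stays outside a fixed ball centred at $y$.

Let $\tau_U\le\zeta$ be the exit time of $Y$ from $U$. Let $\sigma_\ell$ be the first time before $\zeta$ at which $Y$ makes a jump longer than $\ell$, with $\sigma_\ell=\infty$ if there is none. From now on (A) or (B) is in force. Under (B), thickness gives
\begin{equation}\label{e:kill}
\int_{D^c}J(x,z)\,dz\gtrsim\delta(x)^{-\alpha},\qquad x\in D .
\end{equation}

\begin{lemma}\label{L:ball}
Let $B=B(x_0,r)$, where $r\le\diam D$ in case {\rm(A)} and $r\le\delta(x_0)/2$ in case {\rm(B)}. Then $G^b_B\asymp G_B$. If $|x-x_0|\le r/2$ and $t\le Lr^\alpha$, then
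\[
G^b_B1(x)\gtrsim r^\alpha,\qquad\int_Bp^b_B(t,x,z)\,dz\ge c(L),\qquad\int_Bp^b_B(t,z,x)\,dz\ge c(L).
\]
\end{lemma}

\begin{proof}
Scaling $B$ to the unit ball turns the drift into $\tilde b(z)=r^{\alpha-1}(b\one_B)(x_0+rz)$; see \cite[(6.1)]{CKS}. In case (A), $M_{\tilde b}(s)\le M_b(s\diam D)$. In case (B), $M_{\tilde b}(s)\le m_b(2s\wedge\frac12)$, because $\delta\ge r$ on $B$. Now apply \cite[Theorem 1.3 and Corollary 1.4]{CKS} to the unit ball.
\end{proof}

\begin{lemma}\label{L:exit}
There is $\theta\in(0,1)$ such that, for all $x\in D$ and $r,\ell>0$,
\[
\PP_x\big(\tau_{B(x,r)}<\zeta\wedge\sigma_\ell\big)\le\theta^{\lfloor r/(2\ell)\rfloor},\qquad\E_x[\zeta\wedge\sigma_\ell]\lesssim\ell^\alpha .
\]
\end{lemma}

\begin{proof}
We first show that $\PP_x(\tau_{B(x,\ell)}<\zeta\wedge\sigma_\ell)\le\theta$. We may assume $\ell\le\diam D$, as otherwise the event is empty.

Suppose that (A) holds, or that $\ell\le\delta(x)/2$. By Lemma \ref{L:ball} and \eqref{e:ls}, with probability at least $c$ the process leaves $B(x,\ell)$ by a jump into $B(x,2\ell)^c$. In the remaining case, Lemma \ref{L:ball}, \eqref{e:ls} and \eqref{e:kill} show that, with probability at least $c$, it leaves $B(x,\delta(x)/2)$ by a jump into $D^c$. Both events are disjoint from $\{\tau_{B(x,\ell)}<\zeta\wedge\sigma_\ell\}$, so we may take $\theta=1-c$.

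Now consider successive exits from balls of radius $\ell$, each centred at the previous exit point. Before $\zeta\wedge\sigma_\ell$, each exit moves the centre by at most $2\ell$. So $\lfloor r/(2\ell)\rfloor$ of them are needed to leave $B(x,r)$, and the strong Markov property gives the first bound.

At most one jump longer than $\ell$ occurs up to time $\tau_n\wedge\sigma_\ell$. By \eqref{e:ls}, $c\ell^{-\alpha}\E_x[\tau_n\wedge\sigma_\ell]\le1$, which gives the second bound.
\end{proof}

\begin{lemma}\label{L:G}
The function $\phi$ is bounded, and
\begin{equation}\label{e:Gint}
G(x,y)\lesssim\big(|x-y|\wedge\delta(y)\big)^{\alpha-d},\qquad x,y\in D .
\end{equation}
Under {\rm(A)}, $G(x,y)\lesssim|x-y|^{\alpha-d}$. Under {\rm(B)}, $G(\delta^{-\alpha})\lesssim1$ and $\PP_x(\tau_n<\zeta)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Case (A) follows from \cite[(3.12)]{CKS}. Assume (B). By \eqref{e:ls} and \eqref{e:kill},
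\[
c\,\E_x\int_0^{\tau_n}\delta(Y_s)^{-\alpha}\,ds\le\PP_x(\tau_n=\zeta)\le1 .
\]
Thus $G(\delta^{-\alpha})$ is bounded, and so is $\phi$. Lemma \ref{L:ball} gives $G(\delta^{-\alpha})\gtrsim1$ on $D$. Hence, by the strong Markov property and dominated convergence,
\[
\PP_x(\tau_n<\zeta)\lesssim\E_x\int_{\tau_n}^\zeta\delta(Y_s)^{-\alpha}\,ds\longrightarrow0 .
\]

To prove \eqref{e:Gint}, fix $y$ and put $r=\delta(y)/4$, $B=B(y,2r)$ and $F=\overline{B(y,r)}$. Take $n$ with $\overline B\subset D_n$, and let $h=G^b_{D_n}(\cdot,y)$. The number $h^*:=\sup_{B^c}h$ is finite by \cite[(3.12)]{CKS}. For $x\in B$,
\[
h(x)=G^b_B(x,y)+\E_xh(Y_{\tau_B})\le c|x-y|^{\alpha-d}+h^*\,\PP_x(\tau_B<\zeta).
\]
If $x\in F$, then $\PP_x(\tau_B<\zeta)\le1-c_1$, by Lemma \ref{L:ball}, \eqref{e:ls} and \eqref{e:kill}.

Let $x\notin B$, and let $H$ be the entrance time into $F$. By \eqref{e:ls}, the law of $Y_H$ has on $B(y,r/2)$ the density $z\mapsto\E_x\int_0^{H\wedge\zeta}J(Y_s,z)\,ds$. Any two values of this density are comparable, so it is at most $cr^{-d}$. Therefore
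\[
h(x)\le\E_x[h(Y_H);H<\zeta]\le cr^{\alpha-d}+(1-c_1)h^* .
\]
It follows that $h^*\lesssim r^{\alpha-d}$, uniformly in $n$. This proves \eqref{e:Gint}.
\end{proof}

\section{Small time heat kernel estimates}

Define
\[
\Phi(t,x):=\frac1t\int_0^t\!\!\int_Dq(s,x,z)\,dz\,ds=\frac{\E_x[\zeta\wedge t]}t,\qquad
\Psi(t,y):=\frac1t\int_0^t\!\!\int_Dq(s,z,y)\,dz\,ds .
\]
Both are finite, by Lemma \ref{L:G}.

\begin{lemma}\label{L:sup}
For $0<s\le t$ and $x,y\in D$,
\[
q(s,x,y)\lesssim\frac{t\,\Psi(t,y)}{(s^{1/\alpha}+|x-y|)^{d+\alpha}} .
\]
\end{lemma}

\begin{proof}
Fix $t$, $n$ and $y\in D_n$. Put $u(s,x)=p^{b_n}_{D_n}(s,x,y)$ and $\rho(s,x)=s^{1/\alpha}+|x-y|$. Since $u\le c_ne^{c_nt}p$, the number
\[
M:=\sup_{s\le t,\ x\in D_n}\rho(s,x)^{d+\alpha}u(s,x)
\]
is finite. Fix $(s,x)$ and $\eps\le1/3$. Write $\rho=\rho(s,x)$, $r=\rho/4$, $\sigma=\sigma_{\eps r}$ and $S=\tau_{B(x,r)}\wedge\sigma\wedge\tau_n$.

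If $|x-y|\ge s^{1/\alpha}$, then $y\notin\overline{B(x,r)}$, and so
\[
u(s,x)=\E_x[u(s-S,Y_S);\,S<s].
\]
If $|x-y|<s^{1/\alpha}$, we use instead
\[
u(s,x)=\E_x[u(s-S,Y_S);\,S\le s/2]+\E_x[u(s/2,Y_{s/2});\,S>s/2].
\]
Here $\rho\le2s^{1/\alpha}$. By Lemma \ref{L:exit} and Markov's inequality, the last term is at most $c\eps^\alpha M\rho^{-d-\alpha}$.

In both cases we split the term containing $Y_S$ according to whether $S=\sigma$. By \eqref{e:ls}, the event $\{S=\sigma\}$ contributes at most
\[
c(\eps r)^{-d-\alpha}\int_0^s\!\!\int_Du(v,z)\,dz\,dv\le c(\eps\rho)^{-d-\alpha}\,t\Psi(t,y).
\]
On $\{S<\sigma\}$ the integrand vanishes unless $S=\tau_{B(x,r)}<\tau_n\wedge\sigma$, and then $|Y_S-x|\le\rho/3$. In the first case this gives $|Y_S-y|\ge\rho/6$. In the second case $(s-S)^{1/\alpha}\ge\rho/4$. Thus $\rho(s-S,Y_S)\ge\rho/6$, and by Lemma \ref{L:exit} this event contributes at most $c\,\theta^{\lfloor1/(2\eps)\rfloor}M\rho^{-d-\alpha}$. Altogether,
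\[
M\le c\big(\eps^\alpha+\theta^{\lfloor1/(2\eps)\rfloor}\big)M+c\,\eps^{-d-\alpha}\,t\Psi(t,y),
\]
with $c$ independent of $n$ and $\eps$. Choose $\eps$ small and let $n\to\infty$.
\end{proof}

Integrating Lemma \ref{L:sup}, we get
\begin{equation}\label{e:mass}
\int_Dq(s,z,y)\,dz\lesssim\frac ts\,\Psi(t,y),\qquad s\le t .
\end{equation}
The lemma also shows that the region $|z-y|>Lt^{1/\alpha}$ contributes at most $cL^{-\alpha}t\Psi(t,y)$ to $t\Psi(t,y)$. So there is a constant $L_0$ such that
\begin{equation}\label{e:loc}
t\Psi(t,y)\le2\int_0^t\!\!\int_{B(y,L_0t^{1/\alpha})}q(s,z,y)\,dz\,ds .
\end{equation}

\begin{lemma}\label{L:PP}
For $t>0$ and $x\in D$:
\begin{itemize}
\item[(i)] $\Phi(2t,x)\asymp\Phi(t,x)$ and $\Psi(2t,x)\asymp\Psi(t,x)$;
\item[(ii)] $\Phi(t,x)\le1$ and $\Psi(t,x)\lesssim(1\vee t^{1/\alpha}/\delta(x))^{d-\alpha}$;
\item[(iii)] if $\delta(x)\ge t^{1/\alpha}/L$, then $\Phi(t,x)\asymp\Psi(t,x)\asymp1$, with constants depending on $L$.
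\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $t\Phi$ and $t\Psi$ increase in $t$, and $\Phi$ decreases. For $s\ge t$, the Chapman--Kolmogorov equation and Lemma \ref{L:sup} give
\[
q(s,z,x)\le\sup_wq(t,w,x)\lesssim t^{-d/\alpha}\Psi(t,x).
\]
Inserting this in \eqref{e:loc} at time $2t$ yields $\Psi(2t,x)\lesssim\Psi(t,x)$.

(ii) Combine \eqref{e:loc} with \eqref{e:Gint}.

(iii) The upper bounds follow from (ii), and the lower bounds from Lemma \ref{L:ball}.
\end{proof}

\begin{lemma}\label{L:surv}
For $x\in D$ and $r,t>0$, we have $\PP_x(\tau_{B(x,r)}<\zeta\wedge t)\lesssim r^{-\alpha}\,t\,\Phi(t,x)$.
\end{lemma}

\begin{proof}
Call this probability $e(r)$. It vanishes for $r>\diam D$, so $M:=\sup_rr^\alpha e(r)$ is finite. Let $\eps<1$. By \eqref{e:ls},
\[
\PP_x(\sigma_{\eps r}<\zeta\wedge t)\lesssim(\eps r)^{-\alpha}t\Phi(t,x).
\]
Off this event, a path which leaves $B(x,4r)$ before $\zeta\wedge t$ first leaves $B(x,r)$ at a point of $B(x,2r)$. It then leaves the ball of radius $r$ about that point, alive and without a jump longer than $\eps r$. By Lemma \ref{L:exit},
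\[
e(4r)\le c(\eps r)^{-\alpha}t\Phi(t,x)+\theta^{\lfloor1/(2\eps)\rfloor}e(r).
\]
Choosing $\eps$ with $4^\alpha\theta^{\lfloor1/(2\eps)\rfloor}\le1/2$, we get $M\le c\,t\Phi(t,x)+M/2$.
\end{proof}

\begin{theorem}\label{T:fact}
For $0<t\le T$ and $x,y\in D$,
\[
q(t,x,y)\asymp\Phi(t,x)\Psi(t,y)\,p(t,x,y).
\]
Moreover, $\Phi(t,x)\asymp\int_Dq(t,x,z)\,dz$ and $\Psi(t,y)\asymp\int_Dq(t,z,y)\,dz$.
\end{theorem}

\begin{proof}
Put $r=t^{1/\alpha}$ and $\rho=|x-y|$.

\emph{Upper bound.} If $\rho\le r$, then Lemma \ref{L:sup} gives
\[
q(t,x,y)\le\PP_x(\zeta>t/2)\sup_wq(t/2,w,y)\lesssim\Phi(t,x)\Psi(t,y)\,t^{-d/\alpha}.
\]
If $\rho>r$, we use \eqref{e:sm}, with equality, for $S=\tau_{B(x,\rho/4)}$. By Lemmas \ref{L:sup} and \ref{L:surv}, the event $\{|Y_S-y|\ge\rho/2\}$ contributes at most
\[
c\,\frac{t\Phi(t,x)}{\rho^\alpha}\cdot\frac{t\Psi(t,y)}{\rho^{d+\alpha}}\lesssim\Phi(t,x)\Psi(t,y)\,p(t,x,y).
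\]
By \eqref{e:ls}, its complement contributes at most
\[
c\rho^{-d-\alpha}\int_0^t\PP_x(\zeta>s)\int_Dq(t-s,z,y)\,dz\,ds .
\]
For $s\le t/2$ we bound the inner integral by \eqref{e:mass}. For $s>t/2$ we use $\PP_x(\zeta>s)\le2\Phi(t,x)$. Both parts are at most $c\,t\rho^{-d-\alpha}\Phi(t,x)\Psi(t,y)$.

\emph{Lower bound.} The ball $B(A_r(y),\kappa r)$ contains two disjoint balls of radius $\kappa r/4$ whose centres are at distance at least $\kappa r/2$ from $D^c$. By \eqref{e:loc} at time $t/2$ and Lemma \ref{L:PP}(i), one of them, say $B$, satisfies
\[
\int_0^{t/2}\!\!\int_{B(y,L_0r)\setminus B}q(v,w,y)\,dw\,dv\gtrsim t\Psi(t,y).
\]
Let $F$ be the closed concentric ball of half the radius. For $z\in F$ and $s\in[t/2,t]$, apply \eqref{e:sm} with $S=\tau_B$, then \eqref{e:ls} and Lemma \ref{L:ball}. This gives
\begin{equation}\label{e:end}
q(s,z,y)\gtrsim r^{-d-\alpha}\,\PP_z(\tau_B>t)\int_0^{t/2}\!\!\int_{B(y,L_0r)\setminus B}q(v,w,y)\,dw\,dv\gtrsim r^{-d}\Psi(t,y).
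\end{equation}

Let $H$ be the entrance time into $F$, and put $P=\PP_x(H\le t/2)$. By Lemma \ref{L:surv} at time $t/2$, there is a constant $L_1$ such that
\[
\E_x\int_0^{\zeta\wedge(t/2)}\one_{B(x,L_1r)}(Y_s)\,ds\ge\tfrac12\E_x[\zeta\wedge(t/2)]\ge\tfrac t4\Phi(t,x).
\]
The part of this integral after time $H$ has expectation at most $tP$. From a point of $B(x,L_1r)$, the process jumps into $F$ at rate at least $cr^dp(t,x,y)/t$. So, by \eqref{e:ls}, the part before $H$ has expectation at most $ctP/(r^dp(t,x,y))$. Since $r^dp(t,x,y)\lesssim1$, we conclude that
\[
P\gtrsim\Phi(t,x)\,r^dp(t,x,y).
\]
The lower bound now follows from \eqref{e:sm} with $S=H$ and \eqref{e:end}.

Finally, $\int_Dq(t,x,z)\,dz\le\Phi(t,x)$, and \eqref{e:mass} is the corresponding bound for $\Psi$. The reverse inequalities follow by integrating the lower bound over $B(A_r(x),\kappa r/2)$ and $B(A_r(y),\kappa r/2)$, respectively, and using Lemma \ref{L:PP}(iii).
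\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $t=r^\alpha\le T$. By the semigroup property and Theorem \ref{T:fact},
\begin{align*}
\phi(x)&=t\Phi(t,x)+\int_Dq(t,x,z)\phi(z)\,dz\asymp\Phi(t,x)\Big(t+\int_Dp(t,x,z)\Psi(t,z)\phi(z)\,dz\Big),\\
\psi(x)&=t\Psi(t,x)+\int_D\psi(z)q(t,z,x)\,dz\asymp\Psi(t,x)\Big(t+\int_Dp(t,z,x)\Phi(t,z)\psi(z)\,dz\Big).
\end{align*}
The expressions in parentheses change by a bounded factor when $x$ moves by at most $Lr$. Together with Lemma \ref{L:PP}(iii), this gives
\begin{equation}\label{e:ratio}
\phi(x)\asymp\Phi(r^\alpha,x)\phi(x'),\quad\psi(x)\asymp\Psi(r^\alpha,x)\psi(x')\qquad\text{if }|x-x'|\le Lr,\ \delta(x')\ge r/L,
\end{equation}
with constants depending on $L$. Take $x'=A_r(x)$ and apply Theorem \ref{T:fact}.
\end{proof}

We record two consequences of \eqref{e:ratio}. First,
\begin{equation}\label{e:harn}
\phi(x)\asymp\phi(x')\ \text{ and }\ \psi(x)\asymp\psi(x')\qquad\text{if }|x-x'|\lesssim\delta(x)\wedge\delta(x').
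\end{equation}
Second, $\phi\asymp\psi\asymp1$ at points whose distance to $D^c$ is bounded below, by Lemmas \ref{L:G} and \ref{L:PP}(iii). Hence, for fixed $T$,
\begin{equation}\label{e:unit}
\phi\asymp\Phi(T,\cdot)\quad\text{and}\quad\psi\asymp\Psi(T,\cdot)\qquad\text{on }D.
\end{equation}

\begin{prop}\label{P:opt}
Let $\omega$ be a positive function with $\omega(r)\to\infty$ as $r\downarrow0$. There is a locally bounded drift with $|b|\le\omega(\delta)\delta^{1-\alpha}$ such that an estimate $p^b_D(t,x,y)\asymp f(t,x)g(t,y)p(t,x,y)$ on $(0,T]\times D\times D$ fails for all $f$, $g$ and $T$.
\end{prop}

\begin{proof}
Choose disjoint balls $B_j=B(x_j,r_j)$ with $r_j=\delta(x_j)/2\to0$. Put $b=\Lambda_jr_j^{1-\alpha}e_1$ on $B_j$ and $b=0$ elsewhere, where $\Lambda_j\to\infty$ slowly enough for the bound on $|b|$ to hold. Let
\[
t_j=r_j^\alpha/(2\Lambda_j),\qquad x^\pm=x_j\pm r_je_2/4,\qquad S^\pm=B(x^\pm+r_je_1/2,\,r_j/8).
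\]
Inside $B_j$, the process is $X$ plus a constant drift, which produces the displacement $r_je_1/2$ in time $t_j$. Also $r_j^{-1}\sup_{s\le t_j}|X_s-X_0|\to0$ in probability. Hence
\[
\PP_{x^+}(Y_{t_j}\in S^+)\,\PP_{x^-}(Y_{t_j}\in S^-)\to1,\qquad\PP_{x^+}(Y_{t_j}\in S^-)\,\PP_{x^-}(Y_{t_j}\in S^+)\to0 .
\]
On the other hand, $p(t_j,x^\pm,y)\asymp t_jr_j^{-d-\alpha}$ for all $y\in S^+\cup S^-$. An estimate of the stated form would therefore make these two products comparable.
\end{proof}

\section{Large time estimates and the Green function}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By Theorem \ref{T:fact} and \eqref{e:unit}, $q(t,x,y)\asymp\phi(x)\psi(y)$ when $t$ ranges over a compact subset of $(0,\infty)$. The number $c_0:=\int_D\phi\psi$ is finite, since $\phi$ is bounded and $\int_D\psi=\int_D\phi$. Let $\overline a(t)$ and $\underline a(t)$ be the supremum and the infimum over $x,y\in D$ of
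\[
\frac{c_0\,q(t,x,y)}{\phi(x)\psi(y)} .
\]
By the Chapman--Kolmogorov equation, $\overline a$ is submultiplicative and $\underline a$ is supermultiplicative. So $-\lambda:=\lim_{t\to\infty}t^{-1}\log\overline a(t)$ exists, and
\[
\underline a(t)\le e^{-\lambda t}\le\overline a(t)\qquad\text{for all }t>0.
\]
For $t\ge T$, split $t$ into $T/3$, $t-2T/3$ and $T/3$. This gives
\[
q(t,x,y)\asymp\phi(x)\psi(y)\int_D\!\int_D\psi(z)\,q(t-2T/3,z,w)\,\phi(w)\,dw\,dz,
\]
so that $\overline a(t)\asymp\underline a(t)$. Hence $q(t,x,y)\asymp e^{-\lambda t}\phi(x)\psi(y)$. Finally, $\lambda>0$ because $G$ is finite off the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Let $r=|x-y|$ and $s=r^\alpha$. By \eqref{e:ratio}, it suffices to show that
\[
G(x,y)\asymp\Phi(s,x)\Psi(s,y)\,r^{\alpha-d}.
\]
The lower bound follows by integrating Theorem \ref{T:fact} over $t\in[s,2s]$.

For the upper bound, recall that $t\Psi(t,y)$ increases in $t$. Theorem \ref{T:fact} gives
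\[
\int_0^{2s}q(t,x,y)\,dt\lesssim r^{-d-\alpha}\,s\Psi(2s,y)\int_0^{2s}\PP_x(\zeta>t)\,dt\lesssim\Phi(s,x)\Psi(s,y)\,r^{\alpha-d}.
\]
By Lemma \ref{L:sup},
\begin{align*}
\int_{2s}^\infty q(t,x,y)\,dt&=\int_D\!\int_Dq(s,x,z)G(z,w)q(s,w,y)\,dw\,dz\\
&\lesssim\Phi(s,x)\Psi(s,y)\,\sup_z\int_DG(z,w)p(s,w,y)\,dw .
\end{align*}
We claim that the supremum is at most $cr^{\alpha-d}$. Note that
\[
\int_{\R^d}(|z-w|\wedge r)^{\alpha-d}p(s,w,y)\,dw\lesssim r^{\alpha-d}.
\]
By Lemma \ref{L:G}, this proves the claim under (A). Under (B) it handles the region $\delta(w)>r$. On the region $\delta(w)\le r$ we have $p(s,w,y)\lesssim r^{\alpha-d}\delta(w)^{-\alpha}$, and we use $G(\delta^{-\alpha})\lesssim1$.
\end{proof}

For $0<r\le2\diam D$, put $V(x,r):=r^{d-\alpha}\phi(A_r(x))\psi(A_r(x))$. Define
\[
K(x,y):=\big(V(x,|x-y|)+V(y,|x-y|)\big)^{-1}\quad(x\ne y),\qquad K(x,x):=\infty .
\]

\begin{lemma}\label{L:qm}
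We have
\begin{equation}\label{e:GK}
G(x,y)\asymp\phi(x)K(x,y)\psi(y),\qquad K(x,z)\phi(z)\psi(z)\asymp\frac{\Phi(|x-z|^\alpha,z)\Psi(|x-z|^\alpha,z)}{|x-z|^{d-\alpha}} .
\end{equation}
Moreover, $1/K$ satisfies the triangle inequality up to a constant. Equivalently,
\begin{equation}\label{e:3G}
K(x,z)K(z,y)\lesssim K(x,y)\big(K(x,z)+K(z,y)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:harn}, $V(x,r)\asymp V(x',r')$ whenever $r\asymp r'$ and $|x-x'|\lesssim r$. So \eqref{e:GK} follows from Theorem \ref{T1}(iii) and \eqref{e:ratio}.

Let $r\le R$ and $A=A_r(x)$. By \eqref{e:ratio} and Lemma \ref{L:PP}(ii),
\[
\frac{V(x,r)}{V(x,R)}\asymp\Big(\frac rR\Big)^{d-\alpha}\Phi(R^\alpha,A)\Psi(R^\alpha,A)\lesssim1 .
\]
If $|x-z|\ge|x-y|/2$, it follows that $1/K(x,y)\lesssim V(x,|x-z|)\le1/K(x,z)$. Otherwise $|y-z|\ge|x-y|/2$, and in the same way $1/K(x,y)\lesssim1/K(z,y)$.
\end{proof}

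\section{Stability under a change of drift}

In this section we assume (B).

\begin{lemma}\label{L:dyn}
Let $u$ be bounded on $\R^d$, of class $C^1$ in $D$, and zero off $D$. Suppose that $\sL^bu=-F$ in the sense of distributions in $D$, where $F$ is locally in the Kato class in $D$ and $G|F|<\infty$. Then $u=GF$.
\end{lemma}

\begin{proof}
Let $u_j=u*\varrho_j\in C_c^\infty(\R^d)$ be standard mollifications. Fix $n$ and $x\in D_n$. For large $j$,
\[
\sL^bu_j=b\cdot\nabla u_j-(F+b\cdot\nabla u)*\varrho_j\qquad\text{on }D_n.
\]
These functions converge to $-F$ in $L^1(D_n)$ and have a common Kato modulus there. The martingale problem gives
\[
u_j(x)=\E_xu_j(X^{b_n}_{\tau_n})-G^b_{D_n}(\sL^bu_j)(x).
\]
Since $G^b_{D_n}(x,z)\le c_n|x-z|^{\alpha-d}$, the last term converges. Further, $u_j\to u$ boundedly, almost everywhere, and at every point off $\partial D$. By \eqref{e:ls}, the restriction to $\partial D$ of the law of $X^{b_n}_{\tau_n}$ is absolutely continuous with respect to Lebesgue measure. Therefore
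\[
u(x)=\E_xu(Y_{\tau_n})+G^b_{D_n}F(x).
\]
As $n\to\infty$, the first term tends to zero by Lemma \ref{L:G}.
\end{proof}

\begin{lemma}\label{L:grad}
Let $f\ge0$ be bounded and $u=Gf$. Then $u\in C^1(D)$, $\sL^bu=-f$ in the sense of distributions in $D$, and
\[
|\nabla u(x)|\lesssim\frac{u(x)}{\delta(x)}+\delta(x)^{\alpha-1}\sup_{B(x,\delta(x)/2)}f .
\]
\end{lemma}

\begin{proof}
Let $B=B(x_0,r)$ with $r=\eps\delta(x_0)$, where $\eps\le1/2$ will be chosen below. The last assertion of Lemma \ref{L:G}, applied to the set $B$, shows that $Y$ leaves $B$ by a jump. So, by the strong Markov property and \eqref{e:ls},
\[
u=G^b_BF\ \text{ in }B,\qquad F:=f+h,\quad h(x):=\int_{B^c}J(x,z)u(z)\,dz .
\]
By Lemma \ref{L:ball}, $G_BF\asymp u$ in $B$.

Put $\widetilde G(x,y)=G_B(x,y)/(|x-y|\wedge\operatorname{dist}(x,B^c))$. By \cite[(4.8) and Lemma 4.1]{CKS}, we have $|\nabla_xG_B|\le d\,\widetilde G$ and, for both $H=G_B$ and $H=\widetilde G$,
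\[
H(x,z)\widetilde G(z,y)\le c(d,\alpha)\,H(x,y)\big(|x-z|^{\alpha-1-d}+|z-y|^{\alpha-1-d}\big).
\]
The function $\widetilde GF$ is locally bounded in $B$, because $F$ is locally bounded and $G_BF$ is bounded.

Define $\Theta_0=F$ and $\Theta_{j+1}=b\cdot\nabla G_B\Theta_j$. Fix $\eps$ with $m_b(\eps)$ so small that $H|\Theta_{j+1}|\le\frac12H|\Theta_j|$ for both kernels $H$. Then $\Theta:=\sum_j\Theta_j$ satisfies
\[
H|\Theta|\le2HF,\qquad|\Theta|\le F+2d\,|b|\,\widetilde GF,\qquad\Theta=F+b\cdot\nabla G_B\Theta .
\]
In particular $\Theta$ is locally in the Kato class in $B$. Near any point of $B$, the function $v:=G_B\Theta$ is the sum of an $\alpha$-harmonic function and the Riesz potential of a compactly supported Kato function. So $v\in C^1(B)$, it can be differentiated under the integral sign, and $\Delta^{\alpha/2}v=-\Theta$ in $B$. The same remark applies to each $G_B\Theta_j$.

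Thus $\sL^bv=-F$ in $B$. Lemma \ref{L:dyn}, applied to the set $B$, gives $v=G^b_BF=u\one_B$. Since $\Delta^{\alpha/2}(u\one_{B^c})=h$ in $B$, we obtain $\sL^bu=-f$ in $B$. Finally,
\[
|\nabla u(x_0)|\le2d\,\widetilde GF(x_0)\lesssim r^{-1}G_BF(x_0)+r^{\alpha-1}\sup_{B(x_0,r/2)}F .
\]
On $B(x_0,r/2)$ we have $h\asymp h(x_0)$, and hence $h\lesssim r^{-\alpha}G_Bh(x_0)\lesssim r^{-\alpha}u(x_0)$.
\end{proof}

Write $Q_y:=B(y,\delta(y)/8)$. If $B(x,\delta(x)/2)$ meets $Q_y$, then $\delta(x)\asymp\delta(y)$ and $|x-y|\lesssim\delta(y)$. In that case Theorem \ref{T1}(iii) gives $G\one_{Q_y}(x)\gtrsim\delta(x)^\alpha$. So Lemma \ref{L:grad} implies
\begin{equation}\label{e:grad}
|\nabla G\one_{Q_y}|\lesssim\delta^{-1}\,G\one_{Q_y}\qquad\text{in }D .
\end{equation}
We fix a cover of $D$ by balls $Q_i=Q_{y_i}$ whose doubles have bounded overlap.

\begin{lemma}\label{L:schur}
For $f\in\K(D)$, we have $G(|f|/\delta)\lesssim m_f(1/2)$.
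\end{lemma}

\begin{proof}
Fix $x$. If $x$ is outside the double of $Q_i$, then $G(x,z)\asymp G(x,y_i)$ for $z\in Q_i$, by Theorem \ref{T1}(iii) and \eqref{e:harn}. Also $\int_{Q_i}|f|\lesssim m_f(1/2)\,\delta(y_i)^{d+1-\alpha}$. Hence
\[
\int_{Q_i}G(x,z)\frac{|f(z)|}{\delta(z)}\,dz\lesssim m_f(1/2)\int_{Q_i}G(x,z)\,\delta(z)^{-\alpha}\,dz .
\]
By Lemma \ref{L:G}, the sum over these $i$ is at most $c\,m_f(1/2)$. There are boundedly many other indices $i$. For them, \eqref{e:Gint} gives $G(x,z)/\delta(z)\lesssim|x-z|^{\alpha-1-d}$ on $Q_i$.
\end{proof}

With $\Phi,\Psi,K,\phi,\psi$ belonging to the drift $b$, define
\[
N_b(f):=\sup_{x\in D}\int_D\frac{\Phi(|x-z|^\alpha,z)\Psi(|x-z|^\alpha,z)}{|x-z|^{d-\alpha}}\,\frac{|f(z)|}{\delta(z)}\,dz\asymp\sup_{x\in D}\int_DK(x,z)\phi(z)\psi(z)\frac{|f(z)|}{\delta(z)}\,dz .
\]
The comparison is \eqref{e:GK}. By Theorem \ref{T:fact}, $N_0\asymp N$. Note also that
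\begin{equation}\label{e:kato}
\Phi(r^\alpha,z)\Psi(r^\alpha,z)\lesssim1\wedge\frac{\delta(z)}r\ \text{ for all }z\in D,\ r\le\diam D\quad\Longrightarrow\quad N_b(f)\lesssim M_f(\diam D).
\end{equation}

We use the following result \cite[Theorem 1.1]{FNV}. Let $K$ be a symmetric kernel with values in $(0,\infty]$ on a $\sigma$-finite measure space $(\Omega,\omega)$. Suppose that $1/K$ satisfies the triangle inequality up to a constant $\kappa_0$, and that the integral operator with kernel $K$ has norm at most $1/2$ on $L^2(\omega)$. Then the iterated kernels $K_1=K,K_2,\dots$ satisfy
\begin{equation}\label{e:fnv}
\sum_{j\ge1}K_j\le K\exp\big(c(\kappa_0)\,K_2/K\big).
\end{equation}

\begin{theorem}\label{T:comp}
Let $b,b'\in\K(D)$ with $N_b(b'-b)<\infty$. Then $\phi^{b'}\asymp\phi^b$ and $\psi^{b'}\asymp\psi^b$. Consequently, $p^{b'}_D\asymp p^b_D$ for $t\le T$, and $G^{b'}_D\asymp G^b_D$. The constants depend on the drifts only through bounds for $m_b$, $m_{b'}$ and $N_b(b'-b)$.
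\end{theorem}

\begin{proof}
Every drift on the segment from $b$ to $b'$ has modulus at most $m_b+m_{b'}$. So there are $c_1,c_2\ge1$, common to all these drifts, such that \eqref{e:grad} holds with constant $c_1$ and, after multiplying $K$ by a constant,
\[
G(x,y)\le\phi(x)K(x,y)\psi(y)\le c_2\,G(x,y).
\]

\emph{Step 1.} Put $G=G^b_D$ and $\mu=c_1|b'-b|/\delta$. Assume first that
\begin{equation}\label{e:small}
\|G\mu\|_\infty\le1/(2c_2).
\end{equation}
Let $f=\one_{Q_y}$ and $u=G^{b'}_Df$. By Lemmas \ref{L:dyn}--\ref{L:schur} and \eqref{e:grad},
\[
u=Gf+G(vu),\qquad v:=(b'-b)\cdot\nabla u/u,\qquad|v|\le\mu .
\]
Since $u$ is bounded, \eqref{e:small} allows us to iterate:
\begin{equation}\label{e:series}
u(x)=\sum_{j\ge0}(Gv)^jGf(x)=\E_x\int_0^\zeta\exp\Big(\int_0^tv(Y_s)\,ds\Big)f(Y_t)\,dt .
\end{equation}
Here $Gv$ denotes the operator $g\mapsto G(vg)$, and the series converges absolutely.

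Let $\omega(dz)=\phi(z)\psi(z)\mu(z)\,dz$. By \eqref{e:small},
\[
\int_DK(x,z)\,\frac{\omega(dz)}{\phi(z)}\le\frac{c_2\,G\mu(x)}{\phi(x)}\le\frac1{2\phi(x)} .
\]
By Schur's test, $K$ has norm at most $1/2$ on $L^2(\omega)$. By \eqref{e:3G}, $K_2\lesssim N_b(b'-b)\,K$. The $j$th term of the series in \eqref{e:series} is bounded in absolute value by
\[
\phi(x)\int_DK_{j+1}(x,z)\psi(z)f(z)\,dz .
\]
So \eqref{e:fnv} gives $u\le c_2\,e^{cN_b(b'-b)}\,Gf$.

For the lower bound, apply Jensen's inequality in \eqref{e:series} to the probability measure $f(Y_t)\,dt\,d\PP_x/Gf(x)$. Using the bound on $K_2$ again, we get
\[
u\ge Gf\,\exp\big(-G(\mu Gf)/Gf\big)\ge e^{-cN_b(b'-b)}\,Gf .
\]

Thus $G^{b'}_D\one_{Q_y}\asymp G^b_D\one_{Q_y}$, uniformly in $y$. Summing over the cover $(Q_i)$ gives $\phi^{b'}\asymp\phi^b$. Integrating over $D$ gives $\int_{Q_y}\psi^{b'}\asymp\int_{Q_y}\psi^b$, and so $\psi^{b'}\asymp\psi^b$ by \eqref{e:harn}. By \eqref{e:ratio}, the functionals $N_{b'}$ and $N_b$ are then comparable too.

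\emph{Step 2.} In general, put $b^{(j)}=b+(j/m)(b'-b)$ for $0\le j\le m$. By Lemma \ref{L:schur}, we can choose $m$, depending on the drifts only through the bound for $m_b+m_{b'}$, so that \eqref{e:small} holds for every pair $(b^{(j)},b^{(j+1)})$. We apply Step 1 to these pairs in turn. At each stage $N_{b^{(j)}}(b'-b)$ is finite, by the last sentence of Step 1. After $m$ stages we have $\phi^{b'}\asymp\phi^b$ and $\psi^{b'}\asymp\psi^b$. The remaining assertions follow from Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T:comp}, applied to the pair $(0,\tilde b)$, shows that (a) implies (b) and (c). For a given $\tilde b$, each of the comparisons in (b) and (c) is equivalent to $\phi^{\tilde b}\asymp\psi^{\tilde b}\asymp\phi^0$, by Theorem \ref{T1} and \eqref{e:unit}. So (b) and (c) are equivalent.

Suppose that $D$ is Lipschitz and that (c) holds. Fix $y_0\in D$ and put $Q=Q_{y_0}$ and $g=G_D\one_Q$. By Theorem \ref{T1}(ii), $g\asymp\phi^0$. The function $g$ is bounded, nonnegative, $\alpha$-harmonic in $D\setminus\overline Q$, and zero off $D$. For such functions, the boundary gradient estimate of Bogdan, Kulczycki and Nowak \cite{BKN} for Lipschitz sets provides $\eps>0$ such that
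\[
|\nabla g|\gtrsim g/\delta\qquad\text{on }\{z\in D:\delta(z)<\eps\}.
\]
Take $\tilde b=|b|\,\nabla g/|\nabla g|$, with $\tilde b=0$ where $\nabla g=0$. Then $\sL^{\tilde b}g=-\one_Q+|b||\nabla g|$. Lemma \ref{L:dyn} applies by \eqref{e:grad} and Lemma \ref{L:schur}, and gives
\[
G^{\tilde b}_D\big(|b||\nabla g|\big)=G^{\tilde b}_D\one_Q-g .
\]
By (c), $G_D(|b||\nabla g|)\lesssim\phi^0$. With $K$ the kernel for zero drift, \eqref{e:GK} now yields
\[
\sup_{x\in D}\int_{\{\delta<\eps\}}K(x,z)\,\phi^0(z)^2\,\frac{|b(z)|}{\delta(z)}\,dz<\infty .
\]
The region $\{\delta\ge\eps\}$ makes a finite contribution to $N(b)$, since $b\one_{\{\delta\ge\eps\}}\in\K_{d,\alpha-1}$. This proves (a).
\end{proof}

\section{Explicit boundary decay}

We start with the exponents. For $-1<s<\alpha$, let $x_+^s:=x^s\one_{\{x>0\}}$. The Fourier transform of this function is $\Gamma(1+s)(i\xi)^{-1-s}$, which leads to the well-known formula
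\begin{equation}\label{e:power}
\Delta^{\alpha/2}(x_d)_+^s=\sC(s)\,x_d^{s-\alpha},\qquad x_d>0 .
\end{equation}
Thus $\sC(s)$ is a positive multiple of $\mathrm{p.v.}\int_\R((1+z)_+^s-1)|z|^{-1-\alpha}dz$, and $\sC$ is strictly convex. From its definition, $\sC(0)<0$, $\sC(s)=\sC(\alpha-1-s)$, and $\sC$ tends to $+\infty$ at both ends of $(-1,\alpha)$.

Consequently, $\sC(s)/s$ is a smooth bijection with positive derivative from each of $(-1,0)$ and $(0,\alpha)$ onto $\R$. The two solutions of $\sC(s)/s=-k$ are $\gamma(k)$ and $\alpha-1-\hat\gamma(k)$. This justifies the description of $\gamma$ and $\hat\gamma$ after \eqref{e:exp}, and shows that they are smooth.

\begin{lemma}\label{L:sum}
For every $k\in\R$, we have $\gamma(k)+\hat\gamma(k)>1$.
\end{lemma}

\begin{proof}
Put $a=\gamma(k)$, $h=2-\alpha$ and $a'=a-h$. We must show that $a'>\alpha-1-\hat\gamma(k)$. This is clear if $a\ge h$. For $a<h$ it is equivalent to $\sC(a')/a'>\sC(a)/a$.

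By the reflection formula, $\sC(s)/s=R(s)S(s)$ for $0<|s|<1$, where
\[
R(s)=\frac{\Gamma(\alpha-s)}{\Gamma(1-s)},\qquad S(s)=\frac{\sin\pi(s-\alpha/2)}{\sin\pi s}=\cos\frac{\pi\alpha}2-\sin\frac{\pi\alpha}2\,\cot\pi s .
\]
The function $R$ is positive and decreasing. The function $S$ has period one and increases on $(0,1)$, so $S(a')=S(a+\alpha-1)>S(a)$. If $S(a')\ge0$, the required inequality follows at once.

If $S(a')<0$, then $a<h/2<1/2$, and
\[
\frac{R(a')}{R(a)}\le\frac{R(a-1)}{R(a)}=\frac{\alpha-a}{1-a}\le1+2(\alpha-1).
\]
On the other hand,
\begin{align*}
\frac{|S(a)|}{|S(a')|}&=\frac{\sin\pi(a+h/2)\,\sin\pi(h-a)}{\sin\pi a\,\sin\pi(h/2-a)}=1+\frac{\sin(\pi h/2)\,\sin\pi h}{\sin\pi a\,\sin\pi(h/2-a)}\\
&\ge1+\frac{\sin(\pi h/2)\,\sin\pi h}{\sin^2(\pi h/4)}=1+8\cos^2\frac{\pi h}4\,\cos\frac{\pi h}2\ge1+4(\alpha-1).
\end{align*}
Hence $R(a')|S(a')|<R(a)|S(a)|$, as required.
\end{proof}

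Let $D$ be a bounded $C^{1,\eta}$ open set. We may assume that $\eta<\alpha-1$. Apply Whitney's extension theorem \cite[Chapter VI]{St} to the jet $(0,n)$ on $\partial D$, and modify the result away from $\partial D$. This gives $\rho\in C^{1,\eta}(\R^d)\cap C^\infty(D)$ with $D=\{\rho>0\}$, $\nabla\rho=n$ on $\partial D$, and
\[
\rho\asymp\delta,\qquad\rho=\delta+O(\delta^{1+\eta}),\qquad|\nabla^2\rho|\lesssim\delta^{\eta-1}\qquad\text{in }D .
\]
If $D$ is only $C^1$, the same construction gives $\rho\in C^1(\R^d)$ with $\rho\asymp\delta$ and $|\nabla^2\rho|\lesssim\delta^{-1}$ in $D$.

Call a function $a:\R^d\to[a_1,a_2]\subset(0,\alpha)$ \emph{admissible} if it is $\eta$-H\"older continuous, smooth in $D$, and $|\nabla^ja|\lesssim\delta^{\eta-j}$ in $D$ for $j=1,2$. Put $u_a(x):=\rho(x)_+^{a(x)}$. Since $s^\eta|\log s|$ is bounded on bounded intervals, for $x\in D$ and $y\in\R^d$ we have
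\begin{equation}\label{e:ua}
|\nabla^ju_a(x)|\lesssim\delta(x)^{a(x)-j}\quad(j=0,1,2),\qquad u_a(y)\lesssim\big(\delta(x)+|x-y|\big)^{a(x)} .
\end{equation}

\begin{lemma}\label{L:bar}
There is $\eps=\eps(\alpha,\eta,a_1,a_2)>0$ such that, for admissible $a$,
\[
\Delta^{\alpha/2}u_a=\rho^{a-\alpha}\big(\sC(a)+O(\delta^\eps)\big)\qquad\text{in }D .
\]
If $D$ is only $C^1$ and $a\in(0,\alpha)$ is constant, the same holds with $O(\delta^\eps)$ replaced by $o(1)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $x\in D$ with $r:=\rho(x)$ small, and put $a_0=a(x)$. Define
\[
U(z)=r^{-a_0}u_a(x+rz),\qquad W(z)=\big(1+\nabla\rho(x)\cdot z\big)_+^{a_0}.
\]
By \eqref{e:power}, $\Delta^{\alpha/2}W(0)=|\nabla\rho(x)|^\alpha\,\sC(a_0)=\sC(a_0)+O(r^\eta)$.

We have $U(0)=W(0)$. By \eqref{e:ua}, $U$ and $W$ have bounded second derivatives in a fixed neighbourhood of $0$, and both are at most $c(1+|z|)^{a_2}$. Splitting the integral at $|z|=1/L$ and $|z|=L$, we get, for large $L$,
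\begin{equation}\label{e:split}
|\Delta^{\alpha/2}(U-W)(0)|\lesssim L^{\alpha-2}+L^\alpha\sup_{|z|\le L}|U-W|+L^{a_2-\alpha}.
\end{equation}
For $|z|\le L\le r^{-1/2}$,
\[
|r^{-1}\rho(x+rz)-1-\nabla\rho(x)\cdot z|\lesssim r^\eta L^2,\qquad|a(x+rz)-a_0|\lesssim(rL)^\eta .
\]
On $[-cL,cL]\times[a_1,a_2]$, the function $(s,e)\mapsto s_+^e$ is $(a_1\wedge1)$-H\"older in $s$ and Lipschitz in $e$, with constants $O(L^2)$. Also $|r^{a(x+rz)-a_0}-1|\lesssim(rL)^\eta|\log r|$. Hence the supremum in \eqref{e:split} is at most $cL^4r^{\eps_1}$, where $\eps_1=\eta(a_1\wedge1)/2$. Taking $L=r^{-\eps_1/7}$ proves the first assertion.

In the $C^1$ case, the supremum in \eqref{e:split} tends to zero with $r$ for each fixed $L$, and $|\nabla\rho(x)|\to1$, both uniformly in $x$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{e:half} and \eqref{e:kato}, $N(b)\lesssim M_b(\diam D)$ for $b\in\K_{d,\alpha-1}$. So Theorem \ref{T2} applies, with constants depending on $b$ only through $M_b$.

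Let $D$ be $C^1$. Since $1/2<\alpha/2$, we have $\sC(1/2)<0$. By Lemma \ref{L:bar}, there is $r_0>0$ such that $\Delta^{\alpha/2}u_{1/2}\le-c\,\delta^{1/2-\alpha}$ on $\{0<\delta<r_0\}$. Let $r\le r_0$, and let $\tau$ be the exit time of $X$ from $\{0<\delta<r\}$. Dynkin's formula on an exhaustion of this set and Fatou's lemma give
\[
\delta(z)^{1/2}\gtrsim r^{1/2}\,\PP_z(X_\tau\in D)+r^{1/2-\alpha}\,\E_z\tau\ge r^{1/2}S_D(r^\alpha,z).
\]
This is \eqref{e:half} for $r\le r_0$. Larger $r$ are covered by monotonicity.

By \eqref{e:power}, the same argument works in a half-space, for all $r$. If $D$ is convex, we compare it with a supporting half-space at a boundary point nearest to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After decreasing $\eta$, we may assume that $\beta$ is $\eta$-H\"older. Let $\beta_0$ and $k_0$ be Whitney extensions of $\beta|_{\partial D}$ and $\beta\cdot n$. They are bounded, $\eta$-H\"older, and smooth in $D$, and their derivatives of order $j=1,2$ are $O(\delta^{\eta-j})$. Moreover $\beta_0\cdot\nabla\rho=k_0+O(\delta^\eta)$ in $D$. The functions $a:=\gamma\circ k_0$ and $\hat a:=\hat\gamma\circ k_0$ are admissible.

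We first treat the smooth drift $b_0:=\rho^{1-\alpha}\beta_0\in\K(D)$. In Steps 1--3, $G$, $\phi$, $\psi$, $\Phi$ and $\Psi$ refer to $b_0$. Write
\[
\sL:=\sL^{b_0},\qquad\hat\sL w:=\Delta^{\alpha/2}w-\operatorname{div}(b_0w).
\]

\emph{Step 1: barriers.} For an admissible $e$, Lemma \ref{L:bar} and direct differentiation give, with a possibly smaller $\eps$,
\begin{align*}
\sL u_e&=\rho^{e-\alpha}\big(\sC(e)+k_0e+O(\delta^\eps)\big),\\
\hat\sL u_e&=\rho^{e-\alpha}\big(\sC(e)-k_0(e+1-\alpha)+O(\delta^\eps)\big).
\end{align*}
Choose $s_0>0$ with $\sup(a\vee\hat a)+s_0<\alpha$. The same $\eps$ works for all the functions $a+s$ and $\hat a+s$ with $0\le s\le s_0$. Fix $0<s<\eps\wedge s_0$.

By \eqref{e:exp}, the main term in the first line vanishes for $e=a$, and that in the second line vanishes for $e=\hat a$. By convexity and $\sC(0)=\sC(\alpha-1)<0$, these main terms are at least $s|\sC(0)|/\alpha$ for $e=a+s$ and $e=\hat a+s$, respectively.

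Put $\nu=\frac12(\sup_D\rho)^{-s}$ and
\[
w_\pm=u_a\pm\nu u_{a+s}\asymp\delta^a,\qquad\hat w_\pm=u_{\hat a}\pm\nu u_{\hat a+s}\asymp\delta^{\hat a}.
\]
Since $s<\eps$, near $\partial D$ we have $\pm\sL w_\pm\gtrsim\delta^{a+s-\alpha}$ and $\pm\hat\sL\hat w_\pm\gtrsim\delta^{\hat a+s-\alpha}$. The right-hand sides tend to infinity at $\partial D$. On compact subsets of $D$ all these functions are bounded, and $w_-$, $\hat w_-$ are bounded away from zero. So there is $\Lambda>0$ such that, in $D$,
\begin{equation}\label{e:barr}
-\sL w_+\le\Lambda,\qquad(\Lambda-\sL)w_-\ge1,\qquad-\hat\sL\hat w_+\le\Lambda,\qquad(\Lambda-\hat\sL)\hat w_-\ge1 .
\end{equation}

\emph{Step 2: $\phi\asymp\delta^a$.} We have $|\sL w_\pm|\lesssim\delta^{-\alpha}$. By Lemmas \ref{L:G} and \ref{L:dyn}, $w_\pm=G(-\sL w_\pm)$. Thus $w_+\le\Lambda\phi$. Let $G_\Lambda:=\int_0^\infty e^{-\Lambda t}q(t,\cdot,\cdot)\,dt$. By the resolvent equation, \eqref{e:barr} and \eqref{e:unit},
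\[
w_-=G_\Lambda\big((\Lambda-\sL)w_-\big)\ge G_\Lambda1\ge e^{-\Lambda}\Phi(1,\cdot)\asymp\phi .
\]

\emph{Step 3: $\psi\asymp\delta^{\hat a}$.} Let $w$ be $\hat w_+$ or $\hat w_-$. Take a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\varphi_j=\chi(j\rho)\,w\in C_c^\infty(D)$. For bounded $f\ge0$, Lemma \ref{L:grad} gives
\[
\int_Df\varphi_j=-\int_D(Gf)\,\hat\sL\varphi_j .
\]
The functions $\varphi_j$ satisfy the bounds \eqref{e:ua} with exponent $\hat a$, uniformly in $j$. Splitting the singular integral at radius $\delta(x)/2$, we get $|\hat\sL\varphi_j|\lesssim\delta^{\hat a-\alpha}$. This majorant is integrable on $D$, because $\inf\hat a>\alpha-1$. Also $\hat\sL\varphi_j\to\hat\sL w$ pointwise in $D$, and $Gf$ is bounded. Letting $j\to\infty$, and recalling that $f$ is arbitrary, we obtain
\[
w(y)=\int_D(-\hat\sL w)(x)\,G(x,y)\,dx\qquad\text{for a.e. }y\in D .
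\]
The argument of Step 2, with the transposed kernels, now gives
\[
\hat w_+\le\Lambda\psi,\qquad\hat w_-\ge e^{-\Lambda}\Psi(1,\cdot)\asymp\psi\qquad\text{a.e. in }D.
\]
By \eqref{e:harn}, $\psi\asymp\delta^{\hat a}$ everywhere in $D$.

\emph{Step 4: the general drift.} We have $\delta(A_r(x))\asymp\delta(x)\vee r$, and $a,\hat a$ are H\"older continuous. So \eqref{e:ratio} and Steps 2 and 3 give, for the drift $b_0$ and bounded $r$,
\begin{equation}\label{e:final}
\Phi(r^\alpha,x)\asymp\Big(1\wedge\frac{\delta(x)}r\Big)^{a(x)},\qquad\Psi(r^\alpha,x)\asymp\Big(1\wedge\frac{\delta(x)}r\Big)^{\hat a(x)} .
\end{equation}
By Lemma \ref{L:sum}, the hypothesis of \eqref{e:kato} holds for $b_0$.

Next, $|b-b_0|\le c\,\delta^{1-\alpha+\eta}+|b_1|$ in $D$. Since $D$ is Lipschitz,
\[
\int_{D\cap B(x,r)}\delta(z)^{1-\alpha+\eta}\,dz\lesssim r^{d+1-\alpha+\eta}.
\]
Hence $(b-b_0)\one_D\in\K_{d,\alpha-1}$, and \eqref{e:kato} gives $N_{b_0}(b-b_0)<\infty$. By Theorem \ref{T:comp},
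\[
\phi^b\asymp\delta^a,\qquad\psi^b\asymp\delta^{\hat a},
\]
and so \eqref{e:final} holds for $b$ as well. Since $|a(x)-\gamma_x|+|\hat a(x)-\hat\gamma_x|\lesssim\delta(x)^\eta$, we may replace $a(x)$ by $\gamma_x$ and $\hat a(x)$ by $\hat\gamma_x$ in these estimates. Assertions (i)--(iii) now follow from Theorem \ref{T1}.

Finally, $\gamma$ and $\hat\gamma$ are strictly monotone and equal $\alpha/2$ at $k=0$. Letting $x$ approach a boundary point along the normal, we see that (i) agrees with \eqref{e:cks} exactly when $\beta\cdot n$ vanishes on $\partial D$.
\end{proof}

\end{document}
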